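\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\domdim}{dom.dim}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\idim}{idim}
\DeclareMathOperator{\defect}{def}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb Z}
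\newcommand{\NN}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[Counting Auslander--Gorenstein Nakayama algebras]{Fibres of the syzygy filtration and the enumeration of Auslander--Gorenstein Nakayama algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We parametrize and count all Nakayama algebras with a given syzygy filtered algebra, and determine which of them are Auslander--Gorenstein or dominant Auslander--Gorenstein. This classifies both classes in every dimension. As an application, we enumerate the linear and the cyclic Auslander regular Nakayama algebras by means of a continued fraction, which solves a problem of Kl\'asz and Marczinzik. The numbers of linear ones are asymptotic to $c\gamma^n$ and satisfy no linear recurrence with polynomial coefficients. We also enumerate the Auslander--Gorenstein Nakayama algebras of infinite global dimension and the dominant Auslander regular ones, and we list the Kupisch series of all Nakayama algebras which are higher Auslander algebras.
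\end{abstract}
\maketitle

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Auslander's condition asks that the $j$-th term of the minimal injective resolution of an algebra have projective dimension at most $j$. An Iwanaga--Gorenstein algebra with this property is called \emph{Auslander--Gorenstein}, and \emph{Auslander regular} if its global dimension is finite. The class contains Iyama's higher Auslander algebras \cite{Iy}, which are defined by $\gldim\Lambda\le d\le\domdim\Lambda$, and the dominant Auslander--Gorenstein algebras of Chan, Iyama and Marczinzik \cite{CIM}. Kl\'asz \cite{Kl} reduced the classification of Auslander--Gorenstein monomial algebras to the case of Nakayama algebras.

Sen \cite{Sen19} attached to a cyclic Nakayama algebra $\Lambda$ its \emph{syzygy filtered algebra} $\eps(\Lambda)$, a Nakayama algebra which controls the second syzygies of $\Lambda$. Sen, Todorov and Zhu \cite[Theorem A]{STZ} reversed this operation. For a given $\Theta$ they construct cyclic algebras $\Lambda$ with $\eps(\Lambda)\cong\Theta$, and they show that $\Lambda$ is unique if $\defect\Lambda=\defect\Theta$. Here the \emph{defect} counts the indecomposable injectives which are not projective. They apply this to minimal Auslander--Gorenstein algebras, to cyclic dominant Auslander regular algebras of global dimension three, and to cyclic higher Auslander algebras of global dimensions three and four.

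To go further one has to control the reverses which change the defect. Our first result describes the whole fibre of $\eps$. Following \cite{Sen20}, we work with \emph{Nakayama cycles}: these are the cyclic Nakayama algebras and the products of connected linear ones with a cyclic order on the blocks. An \emph{extension} of $\Theta$ is a Nakayama cycle $\Lambda$ with an identification $\eps(\Lambda)=\Theta$. A cycle $\Theta$ of rank $n$ has $2n$ \emph{corners}, of which $\defect\Theta$ are \emph{inner} (Definition \ref{def:corner}). We write $\NN=\{0,1,2,\dots\}$, and $\varphi$ is Euler's function.

\begin{mainthm}\label{thm:A}
Let $\Theta$ be a Nakayama cycle of rank $n$ whose Kupisch series is fixed by exactly $s$ of its $n$ rotations. Let $\delta$ be the sum of $\defect\Theta$ and the number of simple blocks of $\Theta$.
\begin{enumerate}
\item The extensions $\Lambda$ of $\Theta$ are in bijection with the $\NN$-valued functions $\mu$ on the corners which are positive on the inner corners. The sum of the values of $\mu$ is $\defect\Lambda$.
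\item The number of isomorphism classes of cyclic Nakayama algebras $\Lambda$ with $\defect\Lambda=q$ and $\eps(\Lambda)\cong\Theta$ as cycles is zero for $q<\delta$. For $q\ge\delta$ it is
\[
\frac1s\sum_{k\mid\gcd(s,q)}\varphi(k)\binom{(2n+q-\delta)/k-1}{2n/k-1}.
\]
\end{enumerate}
\end{mainthm}

Let $J$ be a set of indecomposable projective-injective $\Theta$-modules, and let $m$ assign an element of $\NN$ to each simple projective $\Theta$-module. In Definition \ref{def:Jm} we attach to these data an extension $\Theta[J,m]$, and different data give different extensions. Let $p_k(\Lambda)$ be the number of indecomposable injective $\Lambda$-modules of projective dimension $k$.

\begin{mainthm}\label{thm:B}
Let $\Lambda$ be an extension of $\Theta$.
\begin{enumerate}
\item $\Lambda$ is Auslander--Gorenstein if and only if $\Theta$ is and $\Lambda=\Theta[J,m]$ for some $J,m$. In this case
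\[
p_0(\Lambda)=\rank\Theta,\quad p_1(\Lambda)=\textstyle\sum m,\quad p_2(\Lambda)=|J|,\quad p_{k+2}(\Lambda)=p_k(\Theta)\ \ (k\ge1).
\]
\item $\Theta[J,m]$ is dominant Auslander--Gorenstein if and only if $\Theta$ is and no member of $J$ occurs in the minimal projective resolution of an indecomposable non-projective injective $\Theta$-module. If $\gldim\Theta<\infty$, the last condition means that all members of $J$ are simple.
\end{enumerate}
\end{mainthm}

Part (1) combines Theorem \ref{thm:A} with a theorem of Shen \cite{Sh26}: $\Lambda$ is Auslander--Gorenstein if and only if it is $2$-Gorenstein and $\eps(\Lambda)$ is Auslander--Gorenstein. We reprove that theorem in our notation. What we add is that the parameters $J$ and $m$ are free, and this allows us to count.

Kl\'asz and Marczinzik \cite[Problem 1.8.2]{KM} ask for an explicit enumeration of the Auslander regular linear Nakayama algebras, and raise the same question for cyclic ones. Rubey and Stump \cite{RS} counted the $2$-Gorenstein linear algebras. Kl\'asz, Kleinau and Marczinzik \cite{KKM} found a test for Auslander regularity of linear Nakayama algebras in terms of the Coxeter matrix. They record that the enumeration is open and announce work on it. Our answer uses the polynomials
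\begin{equation}\label{eq:ut}
u_0=t_0=x,\qquad u_{h+1}=u_h(1+t_h),\qquad t_{h+1}=u_ht_h.
\end{equation}
For a power series $F$ without constant term put $\mathcal N F=\sum_{k\ge1}\frac{\varphi(k)}kF(x^k)$. Generating functions in $x$ count isomorphism classes by rank.

\begin{mainthm}\label{thm:C}
For $h\ge0$ let $\rho_h$ and $\eta_h$ be the formal continued fractions given by
\[
\rho_h=\frac{u_h}{1+u_h-t_h-\rho_{h+1}},\qquad
\eta_h=\frac{x}{(1+x)(1-x^{h+1})-\eta_{h+1}}.
\]
\begin{enumerate}
\item The connected linear, respectively cyclic, Auslander regular Nakayama algebras have the generating functions
\[
\rho_0=\sum_{n\ge1} a_nx^n\qquad\text{and}\qquad \mathcal N\sum_{h\ge0}\log\frac{(1-t_h)\rho_h}{u_h}.
\]
\item The connected linear, respectively cyclic, dominant Auslander regular Nakayama algebras have the generating functions
\[
\eta_0\qquad\text{and}\qquad \mathcal N\sum_{h\ge0}\log\frac{(1-x^{h+1})\eta_h}{x}.
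\]
\item There are constants $c>0$ and $\gamma>1$ with $a_n\sim c\gamma^n$. The sequence $(a_n)$ satisfies no nontrivial linear recurrence with polynomial coefficients.
\end{enumerate}
\end{mainthm}

The sequence $(a_n)$ begins $1,1,2,4,9,21,50,121,297,736$. Proposition \ref{prop:refined} refines the count by all the numbers $p_k$ at once.

If $\gldim\Lambda=\infty$, iterating $\eps$ leads to a selfinjective algebra of Loewy length at least two, the \emph{core} of $\Lambda$. Call a plane rooted tree \emph{ascending} if, at every vertex, the subtrees rooted at the children have strictly increasing heights from left to right.

\begin{mainthm}\label{thm:D}
Fix $\ell\ge2$, and let $U=\lim u_h=x+x^2+x^3+2x^4+3x^5+\cdots$.
\begin{enumerate}
\item The Auslander--Gorenstein cyclic Nakayama algebras whose core has rank $r$ and Loewy length $\ell$ are in bijection with the families $(T_v)_{v\in\ZZ/r}$ of ascending trees, up to rotation. The rank of the algebra is the total number of vertices. Summed over $r$, their generating function is $\mathcal N\log\frac1{1-U}$.
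\item Such an algebra is dominant Auslander--Gorenstein if and only if each $T_v$ is a path ending at its root, say with $\lambda_v\ge0$ edges, and
\[
\lambda_{v+j\ell}<\lambda_v+j\qquad\text{whenever $\lambda_v>0$ and $j\ge1$.}
\]
\end{enumerate}
\end{mainthm}

We finish with higher Auslander algebras. Sen \cite{Sen20} reduced the cyclic Nakayama algebras of this kind to the linear ones, and Ringel \cite{Ri22} classified the linear ones with concave Kupisch series. Shen \cite{Sh25} characterized minimal Auslander--Gorenstein Nakayama algebras by their resolution quivers. We give a list and a count for every global dimension.

\begin{mainthm}\label{thm:E}
Let $d\ge1$. Consider the Nakayama algebras of rank $n$ which are higher Auslander algebras of global dimension $d$.
\begin{enumerate}
\item The connected linear ones are in bijection with the compositions of $n-d-1$ into parts $e$ with $d/2<e\le d$, the empty composition being allowed.
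\item The cyclic ones are in bijection with the compositions of $n$ into such parts, up to rotation. For odd $d$ one omits the composition with all parts equal to $(d+1)/2$.
\end{enumerate}
Their Kupisch series are given by \eqref{eq:odd} and \eqref{eq:even}.
\end{mainthm}

\subsection{Organization of the paper}
Section \ref{sec:prelim} fixes notation, and Section \ref{sec:eps} compares resolutions over $\Lambda$ and $\eps(\Lambda)$. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:reverse}. Section \ref{sec:classes} treats the classes of algebras one at a time and proves the remaining statements, except for Theorem \ref{thm:C}(3), which is the subject of Section \ref{sec:growth}.

\section{Preliminaries on Nakayama cycles}\label{sec:prelim}

All algebras are bound quiver algebras over a fixed field, and modules are finite dimensional.

\subsection{Kupisch series and interval modules}

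\begin{definition}
A \emph{Nakayama cycle} of rank $n\ge1$ is an ordered set $V\cong\ZZ$ with a non-decreasing map $f\colon V\to V$ which satisfies $fa>a$ for all $a$ and commutes with the shift by $n$ places. An isomorphism between cycles of the same rank is an order isomorphism which commutes with the maps. Isomorphisms are taken modulo the shift by $n$.
\end{definition}

Take $V=\ZZ$. The \emph{Kupisch series} is $(c_1,\dots,c_n)$ with $c_a=fa-a$. It determines the cycle, and the cycle determines it up to rotation. The automorphism group is the group of rotations fixing the series. The associated algebra $\Lambda$ is the path algebra of the oriented $n$-cycle modulo the paths of length $c_a$ starting at $a$. We denote the cycle by $\Lambda$ too, and the order of its automorphism group by $s(\Lambda)$. The map $f$ goes back to Gustafson \cite{Gu}, and its graph modulo $n$ is Ringel's resolution quiver \cite{Ri13}. Vertices are always counted modulo $n$.

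A vertex $v$ is a \emph{cut} if $f(v-1)=v$, that is, if the simple module $S_{v-1}$ is projective. If there are no cuts, $\Lambda$ is a cyclic Nakayama algebra. Otherwise it is a product of connected linear Nakayama algebras, with one block starting at each cut. Up to isomorphism, cycles with no cut are the same as cyclic Nakayama algebras, and cycles with one cut are the same as connected linear Nakayama algebras.

Put $gb=\min\{a: fa\ge b\}$. Then $gb\le a$ if and only if $b\le fa$. Hence $fgf=f$ and $gfg=g$, and $fgb$ is the least element of $f(V)$ which is $\ge b$.

For $a<b\le fa$ let $[a,b)$ be the uniserial module with composition factors $S_a,\dots,S_{b-1}$ from top to socle, and put $[a,a)=0$. Every indecomposable module has this form. The projective cover of $[a,b)$ is $P_a=[a,fa)$ and its injective envelope is $I_b=[gb,b)$. So its syzygy and cosyzygy are
\begin{equation}\label{eq:syz}
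\Omega[a,b)=[b,fa),\qquad \Sigma[a,b)=[gb,a).
\end{equation}

\begin{definition}
The \emph{children} of $v$ are the elements of $f^{-1}(v)$. A \emph{leaf} is a vertex without children. A vertex $a$ is \emph{first} if it is the least child of $fa$, that is, if $gfa=a$. A leaf $b$ is \emph{short} if $fb=fgb$.
\end{definition}

Thus $P_a$ is injective if and only if $a$ is first, and every vertex $gb$ is first. The module $I_b$ is non-projective if and only if $b$ is a leaf, so $\defect\Lambda$ is the number of leaves.

\subsection{Homological conditions}
Auslander's condition is left-right symmetric \cite[Theorem 3.7]{FGR}. Therefore $\Lambda$ is Auslander--Gorenstein if and only if all $\idim P_a$ and $\pdim I_b$ are finite and the minimal projective resolution $\cdots\to Q_1\to Q_0$ of each $I_b$ satisfies
\begin{equation}\label{eq:AC}
\idim Q_j\le j\qquad\text{for all }j.
\end{equation}
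An Iwanaga--Gorenstein algebra is \emph{dominant Auslander--Gorenstein} if $\idim P\le\domdim P$ for every indecomposable projective $P$. It is \emph{dominant Auslander regular} if in addition its global dimension is finite. By \cite{CIM}, such algebras are Auslander--Gorenstein and the notion is left-right symmetric. So they are the Auslander--Gorenstein algebras for which all terms but the last in the minimal projective resolution of each $I_b$ are injective. If $I_b$ is not projective, the last term is never injective, since it would split off.

By \eqref{eq:syz}, these properties depend only on $f$ and not on the choice of the period $n$. The same holds for the global dimension.

\section{The $\eps$-construction and resolutions}\label{sec:eps}

\subsection{Definition and the core}
For a cycle $\Lambda=(V,f)$ put $X=f(V)$ and $\eps(\Lambda)=(X,f|_X)$, with the period inherited from $V$. In other words, $\eps$ deletes the leaves.

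Suppose $\Lambda$ is cyclic. The modules $\tau\soc P_a$ are the $S_v$ with $v\in X$. If $e$ is the corresponding idempotent, then $P_ve$ has composition factors indexed by $X\cap[v,fv)$. Hence $\eps(\Lambda)=e\Lambda e$ is the syzygy filtered algebra of \cite{Sen19,STZ}. For the construction in the presence of cuts see also \cite[Section 4]{Sh26}.

We mark objects belonging to $\eps(\Lambda)$ with a prime. For $v\in X$, the vertex $g'v$ is the least element of $X$ which is $\ge gv$. Thus
\begin{equation}\label{eq:gprime}
g'v=fggv.
\end{equation}
By \eqref{eq:syz}, an interval with both ends in $X$ has minimal projective resolutions over $\Lambda$ and over $\eps(\Lambda)$ which are indexed by the same vertices. Every nonzero second syzygy of an indecomposable module is such an interval. So $\gldim\Lambda$ is finite if and only if $\gldim\eps(\Lambda)$ is.

The sets $f^k(V)$ decrease and are periodic, so $\eps^k(\Lambda)$ is constant for large $k$. We call this cycle the \emph{core}. It has no leaves, so its map is the shift by some number $\ell\ge1$ of places, and it is selfinjective of Loewy length $\ell$. Hence $\gldim\Lambda<\infty$ if and only if $\ell=1$. A cycle with a cut has finite global dimension.

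\subsection{Comparing resolutions}
The following lemma is a coordinate form of comparisons made in \cite{Sen19,Sh26}.

\begin{lemma}\label{lem:compare}
Let $\Lambda$ be a Nakayama cycle.
\begin{enumerate}
\item For $w\in X$ and $j\ge0$, we have $\idim P_w\le j+2$ if and only if $\idim P'_w\le j$.
\item Let $b$ be a leaf. The minimal projective presentation of $I_b$ is $P_b\to P_{gb}$. We have $\pdim I_b=1$ if and only if $b$ is short, and $\idim P_b\le1$ if and only if $b$ is first or short.
\item Let $b$ be a first leaf and $v=fb$. Then $\pdim I_b=\pdim I'_v+2$. If $P'_w$ is the $j$-th term of the minimal projective resolution of $I'_v$, then $P_w$ is the $(j+2)$-th term of that of $I_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $z_0=z'_0=fw$, $z_1=z'_1=w$, $z_{k+2}=gz_k$ and $z'_{k+2}=g'z'_k$. By \eqref{eq:syz}, $\idim P_w\le j$ if and only if $z_k=z_{k+1}$ for some $1\le k\le j+1$, and similarly for $P'_w$. By \eqref{eq:gprime} we have $gg'=gg$ on $X$, so induction gives $z_{k+2}=gz'_k$. The map $g$ is injective on $X$, because $fg$ is the identity there. Hence $z_{k+2}=z_{k+3}$ if and only if $z'_k=z'_{k+1}$. The only remaining case is $z_1=z_2$. Then $w$ is first in $\Lambda$, hence in $\eps(\Lambda)$, and both modules are injective.

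(2) We have $\Omega I_b=[b,fgb)\ne0$ and $\Omega^2I_b=[fgb,fb)$, which gives the first two claims. If $b$ is not first, then $\Sigma P_b=[gfb,b)$ is nonzero. It is injective if and only if $gfb=gb$, which is equivalent to $fb=fgb$.

(3) Here $b=gv$. So $\Omega^2I_b=[fggv,v)=[g'v,v)$ is the interval which defines $I'_v$.
\end{proof}

\section{All reverses of the $\eps$-construction}\label{sec:reverse}

Throughout this section $\Theta=(\ZZ,\theta)$ is a cycle of rank $n$. Two extensions of $\Theta$ are regarded as equal if there is an isomorphism between them which is the identity on $\Theta$. The vertices of an extension which do not belong to $\Theta$ are exactly its leaves, and we call them \emph{new}.

\subsection{General case}

\begin{definition}\label{def:corner}
A \emph{corner} of $\Theta$ is a pair $(i,v)$ with $\theta(i-1)\le v\le\theta(i)$, taken modulo $(n,n)$. It is \emph{inner} if both inequalities are strict.
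\end{definition}

There are $\sum_{i=1}^n(\theta(i)-\theta(i-1)+1)=2n$ corners. The second entry of an inner corner is a leaf of $\Theta$. Conversely, each leaf is the second entry of exactly one corner, and that corner is inner.

\begin{proposition}\label{prop:fibre}
For an extension $\Lambda=(V,f)$ of $\Theta$, let $\mu(i,v)$ be the number of new vertices $b$ with $i-1<b<i$ and $fb=v$.
\begin{enumerate}
\item The map $\Lambda\mapsto\mu$ is a bijection onto the $\NN$-valued functions on corners which are positive on the inner corners.
\item The cuts of $\Lambda$ are the vertices $v$ which form a simple block of $\Theta$ and satisfy $\mu(v,v+1)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Since $f$ is non-decreasing, $\mu$ is supported on corners, and the new vertices between $i-1$ and $i$ are arranged according to their images. So $\mu$ determines $\Lambda$.

Conversely, take any $\NN$-valued function $\mu$ on corners. Between $i-1$ and $i$ insert $\mu(i,v)$ vertices with image $v$, in increasing order of $v$. The resulting map $f$ is non-decreasing and periodic. A new vertex $b$ satisfies $fb\ge\theta(i-1)\ge i>b$, so we obtain a cycle. The image of $f$ is contained in the vertex set of $\Theta$. It is the whole of this set if and only if each leaf of $\Theta$ has received a child, that is, if and only if $\mu$ is positive on the inner corners.

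(2) A cut of $\Lambda$ is not a leaf, so it is a vertex $v$ of $\Theta$. Such a vertex is a cut of $\Lambda$ if and only if $f$ sends $v-1$ and all new vertices between $v-1$ and $v$ to $v$. This means that $\theta(v-1)=v$ and $\mu(v,w)=0$ for $v<w\le\theta(v)$. The corners $(v,w)$ with $v<w<\theta(v)$ are then inner, so there are none. The condition is therefore that $\theta(v-1)=v$, $\theta(v)=v+1$ and $\mu(v,v+1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Part (1) is Proposition \ref{prop:fibre}(1), since $\defect\Lambda$ is the number of new vertices. By Proposition \ref{prop:fibre}(2), $\Lambda$ is cyclic if and only if $\mu$ is positive on a certain set of $\delta$ corners, and this set is invariant under the automorphisms of $\Theta$.

An isomorphism of cycles restricts to an isomorphism of their images under $\eps$. So the isomorphism classes to be counted are the orbits of the automorphism group of $\Theta$ on these functions $\mu$ with sum $q$. The group is cyclic of order $s$ and acts freely on the corners. An element of order $k$ fixes no such function unless $k\mid q$. If $k\mid q$, its fixed functions correspond to the ways of writing $(q-\delta)/k$ as an ordered sum of $2n/k$ elements of $\NN$. Burnside's lemma gives the formula.
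\end{proof}

\begin{remark}
The sequence $w$ of \cite[Theorem A]{STZ} is $w_i=\sum_v\mu(i,v)$. If $P'_i$ is not injective, one corner has first entry $i$. If $P'_i$ is injective and has $d_i$ nonzero proper injective quotients, there are $d_i+2$ such corners, and $d_i$ of them are inner. So for fixed $w$ the number of extensions is finite, and equals $\prod\binom{w_i+1}{d_i+1}$, the product being taken over the injective $P'_i$. There is always exactly one extension with the same defect as $\Theta$. It is cyclic if and only if $\Theta$ has no simple block.
\end{remark}

\subsection{Auslander--Gorenstein case}
We identify indecomposable projective-injectives with first vertices, and simple projectives with cuts.

\begin{definition}\label{def:Jm}
Let $J$ be a set of first vertices of $\Theta$ and let $m$ be an $\NN$-valued function on its cuts, both modulo $n$. The extension $\Theta[J,m]$ is given by $\mu=1$ on the inner corners,
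\[
\mu(i,\theta(i))=1\quad\text{for }i\in J,\qquad \mu(v,v)=m(v)\quad\text{for each cut }v,
\]
and $\mu=0$ on all other corners.
\end{definition}

The three kinds of corners named here are disjoint. Note that
\begin{equation}\label{eq:first}
\text{a vertex $w$ of $\Theta$ is first in $\Theta[J,m]$}\iff\text{$w$ is first in $\Theta$ and $w\notin J$.}
\end{equation}

\begin{lemma}\label{lem:Jm}
Every leaf of an extension $\Lambda$ is first or short if and only if $\Lambda=\Theta[J,m]$ for some $J,m$.
\end{lemma}

\begin{proof}
Let $b$ be a new vertex in the corner $(i,v)$. Then $fgb=i$. So $b$ is short if and only if $v=i$, and $(i,i)$ is a corner precisely when $i$ is a cut. The vertex $b$ is first if and only if $v>\theta(i-1)$ and $b$ is the least vertex in its corner. The corners with $v>\theta(i-1)$ are the inner corners and the corners $(i,\theta(i))$ with $i$ first. The condition therefore says that $\mu\le1$ on these, that $\mu$ is arbitrary on the corners $(i,i)$, and that $\mu=0$ elsewhere.
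\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
(1) Condition \eqref{eq:AC} always holds for $j=0$. By Lemmas \ref{lem:compare}(2) and \ref{lem:Jm}, it holds for $j=1$ if and only if $\Lambda=\Theta[J,m]$. Assume this. By Lemma \ref{lem:compare}, the leaves $b$ of $\Lambda$ are of three kinds.
\begin{enumerate}
\item[(a)] If $b$ lies in a corner $(v,v)$, then $I_b$ has the resolution $0\to P_b\to P_{gb}$.
\item[(b)] If $b$ lies in the corner $(i,\theta(i))$ with $i\in J$, then $I'_{fb}=P'_i$, and $I_b$ has the resolution $0\to P_i\to P_b\to P_{gb}$.
\item[(c)] If $b$ lies in an inner corner $(i,v)$, then the resolution of $I_b$ is $P_b\to P_{gb}$, continued by the terms indexed as in the resolution of $I'_v$. Each non-projective $I'_v$ arises exactly once.
\end{enumerate}
This gives the formulas for $p_k$. Together with Lemma \ref{lem:compare}(1),(2), it shows that $\Lambda$ is Iwanaga--Gorenstein if and only if $\Theta$ is. By Lemma \ref{lem:compare}(1), condition \eqref{eq:AC} holds in case (b), and in case (c) it holds for $I_b$ if and only if it holds for $I'_v$.

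(2) In cases (a) and (b) all terms but the last are injective. In case (c) both $P_{gb}$ and $P_b$ are injective. So by \eqref{eq:first}, the requirement is that every term $P'_w$ but the last in the resolution of a non-projective $I'_v$ be injective and satisfy $w\notin J$. The last term is not injective, so it is not in $J$ in any case. This proves the first assertion.

Now let $\gldim\Theta<\infty$, and suppose that $P'_w$ occurs in the resolution of no non-projective $I'_v$. Then $\Ext^j(I,S'_w)=0$ for all injective $I$ and all $j\ge1$. On the other hand $e=\idim S'_w$ is finite, and $\Ext^e(I,S'_w)\ne0$ for the last term $I$ of the minimal injective resolution of $S'_w$. So $S'_w$ is injective. Since $P'_w$ occurs in its resolution, it is also projective, and $P'_w$ is simple. Conversely, a simple projective-injective module forms a block, so it occurs in the resolution of no other indecomposable module.
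\end{proof}

Since the core is selfinjective, every Auslander--Gorenstein cycle is built from its core by a unique sequence of operations $\Theta\mapsto\Theta[J,m]$. The resulting test can be stated without recursion. Let $\hgt a=\sup\{k: a\in f^k(V)\}$.

\begin{corollary}
A Nakayama cycle is Auslander--Gorenstein if and only if every vertex $a$ with $\hgt a<\infty$ satisfies one of the following:
\begin{enumerate}
\item $\hgt y<\hgt a$ for all $y<a$ with $fy=fa$;
\item $\hgt y\le\hgt a$ for all $y$ with $a<y<fa$.
\end{enumerate}
\end{corollary}

\begin{proof}
The vertices of height $k$ are the leaves of $\eps^k(\Lambda)$. The two conditions say that such a leaf is first, respectively short, in $\eps^k(\Lambda)$. Apply Lemma \ref{lem:Jm} and Theorem \ref{thm:B}(1) repeatedly.
\end{proof}

\begin{example}
Let $\Theta$ have Kupisch series $(1,2,1)$, and let $J$ consist of the projective of length two. Then $\Theta[J,0]$ has Kupisch series $(3,3,3,2,1)$. It is Auslander regular but not dominant Auslander regular.
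\end{example}

\section{Nakayama algebras satisfying Auslander's condition}\label{sec:classes}

\subsection{Auslander regular algebras among Nakayama algebras}
Give an Auslander--Gorenstein cycle the weight $y^\Lambda=\prod_{k\ge0}y_k^{p_k(\Lambda)}$, a monomial of degree $\rank\Lambda$. Put
\[
A=\sum_{\Lambda\text{ connected linear}}y^\Lambda,\qquad Z=\sum_{\Lambda\text{ cyclic}}\frac{y^\Lambda}{s(\Lambda)},
\]
where the sums run over isomorphism classes of Auslander regular Nakayama algebras. Let $A^*$ and $Z^*$ be the same sums over the dominant Auslander regular ones. Define substitutions $\Phi$ and $\Psi$ by
\[
\Phi y_0=y_0(1+y_2),\qquad \Psi y_0=y_0,\qquad \Phi y_k=\Psi y_k=y_0y_{k+2}\quad(k\ge1).
\]

\begin{proposition}\label{prop:refined}
We have
\begin{align*}
A&=\frac{y_0}{1+y_0-y_1-\Phi A}, & Z&=\sum_{h\ge0}\Phi^h\log\frac{(1-y_1)A}{y_0},\\
A^*&=\frac{y_0}{1+y_0-y_1-y_0y_2-\Psi A^*}, & Z^*&=\sum_{h\ge0}\Psi^h\log\frac{(1-y_1)A^*}{y_0}.
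\end{align*}
\end{proposition}

\begin{proof}
By Theorem \ref{thm:B}, isomorphism classes of Auslander regular cycles $\Lambda$ correspond to isomorphism classes of triples $(\Theta,J,m)$ with $\Theta$ Auslander regular. The automorphism group of $\Lambda$ is the stabilizer of $(J,m)$ in that of $\Theta$. Moreover
\begin{equation}\label{eq:weight}
y^{\Theta[J,m]}=y_1^{\sum m}\,y_2^{|J|}\,\Psi(y^\Theta),\qquad \sum_J y_2^{|J|}\,\Psi(y^\Theta)=\Phi(y^\Theta).
\end{equation}

Suppose first that $\Theta$ has a cut. It is Auslander regular if and only if all its blocks are. So the triple is a cyclic sequence of \emph{decorated blocks}. A decorated block consists of a connected linear Auslander regular algebra, a set of its first vertices, and the value of $m$ at its initial vertex. Call it \emph{bare} if the algebra is simple and the set is empty. By \eqref{eq:weight}, the weight of $\Lambda$ is a product over the decorated blocks. The total weights of all decorated blocks and of the bare ones are
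\[
B=\frac{\Phi A}{1-y_1}\qquad\text{and}\qquad B_0=\frac{y_0}{1-y_1}.
\]
By Proposition \ref{prop:fibre}(2), the cuts of $\Lambda$ correspond to the bare blocks. Hence a connected linear $\Lambda$ is the same as one bare block followed by a finite sequence of blocks which are not bare. This gives
\[
A=\frac{B_0}{1-(B-B_0)},
\]
which is the first formula.

The cyclic $\Lambda$ for which $\Theta$ has a cut are the nonempty cyclic sequences of blocks which are not bare. A cyclic sequence of length $k$ with $s$ symmetries comes from $k/s$ linear sequences. So these algebras contribute
\[
\sum_{k\ge1}\frac{(B-B_0)^k}{k}=\log\frac{A}{B_0}
\]
to $Z$. If $\Theta$ is cyclic, then $m$ is the empty function and all extensions are cyclic. By \eqref{eq:weight} and the orbit-stabilizer theorem they contribute $\Phi(y^\Theta)/s(\Theta)$. Therefore $Z=\log(A/B_0)+\Phi Z$. A cyclic algebra of finite global dimension is not selfinjective, so each monomial of $Z$ contains some $y_k$ with $k\ge1$. Thus all monomials of $\Phi^hZ$ have degree greater than $h$, and iteration gives the second formula.

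In the dominant case, Theorem \ref{thm:B}(2) allows only simple blocks to meet $J$. The same argument applies with $B=(\Psi A^*+y_0y_2)/(1-y_1)$, and the cyclic $\Theta$ contribute $\Psi Z^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(1),(2)]
Set $y_0=u$ and $y_k=t$ for $k\ge1$, and write $A(u,t)$ for the resulting series. Then $\Phi$ becomes $(u,t)\mapsto(u(1+t),ut)$ and $\Psi$ becomes $(u,t)\mapsto(u,ut)$. By Proposition \ref{prop:refined}, the series $A(u_h,t_h)$ and $A^*(x,x^{h+1})$ satisfy the recursions for $\rho_h$ and $\eta_h$. Each step of these recursions multiplies the difference of two tails without constant term by a multiple of $x$. So the continued fractions converge formally, and
\begin{equation}\label{eq:rho}
\rho_h=A(u_h,t_h),\qquad \eta_h=A^*(x,x^{h+1}).
\end{equation}
Taking $h=0$ settles the linear cases.

Setting all $y_k=x$ turns $Z$ and $Z^*$ into the two sums of logarithms in the theorem. Write either of them as $\sum K_nx^n/n$. An algebra of rank $n$ has $n/s(\Lambda)$ distinct Kupisch series, so $K_n$ is the number of Kupisch series of length $n$ in the class. Membership in the class does not depend on the period. Hence a rotation of order $k$ fixes $K_{n/k}$ of these series. By Burnside's lemma there are $\frac1n\sum_{k\mid n}\varphi(k)K_{n/k}$ isomorphism classes, as claimed.
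\end{proof}

\begin{example}
Expanding the four series gives the following numbers, starting at rank one.
\[
\begin{array}{l|l}
\text{linear Auslander regular}&1,\ 1,\ 2,\ 4,\ 9,\ 21,\ 50,\ 121,\ 297,\ 736\\
\text{linear dominant Auslander regular}&1,\ 1,\ 2,\ 4,\ 8,\ 17,\ 36,\ 77,\ 166,\ 358\\
\text{cyclic Auslander regular}&0,\ 1,\ 3,\ 8,\ 18,\ 44\\
\text{cyclic dominant Auslander regular}&0,\ 1,\ 3,\ 6,\ 11,\ 21
\end{array}
\]
Up to rank six the first row agrees with the Motzkin numbers, which count the $2$-Gorenstein algebras \cite{RS}. Putting $y_k=0$ for $k>d$ in $A,Z,A^*,Z^*$ restricts the counts to global dimension at most $d$.
\end{example}

\subsection{Algebras of infinite global dimension}
Let the core of $\Lambda$ have Loewy length $\ell\ge2$. Then no $\eps^k(\Lambda)$ has a cut, and so none has a short leaf. For a core vertex $v$, let $T_v$ be the plane tree of all vertices whose $f$-orbit first meets the core in $v$. Its root is $v$. A root is never regarded as a leaf of its tree.

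\begin{proof}[Proof of Theorem \ref{thm:D}(1)]
The passage from $\Theta$ to $\Theta[J,0]$ acts on the trees as follows. Each leaf receives one child. In addition each member of $\theta(J)$, which is an arbitrary set of non-leaves, receives one new child to the left of its old children.

In an ascending tree, each vertex has at most one child which is a leaf, and such a child is leftmost. Deleting all leaves lowers the height of every remaining subtree below the root by one, so it gives an ascending tree. Conversely, the operation above keeps a tree ascending. Hence the ascending trees which reduce to a given ascending tree are obtained from it by exactly this operation, each one once.

Now fix an identification of the core. By Theorem \ref{thm:B}(1) and induction on $h$, the Auslander--Gorenstein cycles for which $\eps^h(\Lambda)$ is the core correspond to the $r$-tuples of ascending trees of height at most $h$. Changing the identification rotates the tuple. This proves the bijection.

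Give leaves the weight $t$ and the other vertices the weight $u$. The operation acts on weights as $(u,t)\mapsto(u(1+t),ut)$. So $u_h$ counts the ascending trees of height at most $h$ by vertices, and $U$ counts all of them. By Burnside's lemma, their cyclic sequences are counted by $\mathcal N\log\frac1{1-U}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}(2)]
For a leaf $b$, let $e(b)$ be the least $j$ such that $f^jb$ is not a leaf of $\eps^j(\Lambda)$. All leaves of all $\eps^j(\Lambda)$ are first, so Lemma \ref{lem:compare}(3) gives $\pdim I_b=2e(b)$. By \eqref{eq:syz}, $\Lambda$ is dominant Auslander--Gorenstein if and only if
\begin{equation}\label{eq:dom}
f^jb\ \text{ and }\ f^jgb\ \text{ are first, for all leaves $b$ and all $0\le j<e(b)$.}
\end{equation}
The vertices $f^jb$ which occur here are exactly the non-core vertices. Indeed, a vertex of finite height $j$ is of the form $f^jb$ with $\hgt f^ib=i$ for all $i\le j$. By the proof of (1), the core child of a core vertex is its last child. So all non-core vertices are first if and only if every $T_v$ is a path ending at its root. Assume this from now on.

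Fix an orbit $(v_i)_{i\in\ZZ}$ in the core, with $fv_i=v_{i+1}$. Write $\lambda_i$ for $\lambda_{v_i}$ and put $\alpha_i=i-\lambda_i$. Label the path ending at $v_i$ by $b_{i,s}$ for $\alpha_i\le s\le i$, so that $fb_{i,s}=b_{i,s+1}$ for $s<i$ and $b_{i,i}=v_i$.

Let $G_s$ be the set of vertices strictly between $v_s$ and the preceding core vertex. Core children are last and $f$ is a shift on the core, so $f(G_s)\subseteq G_{s+1}\cup\{v_{s+1}\}$. This holds for every orbit, and each non-core vertex lies in exactly one such gap. It follows that $G_s$ consists of the $b_{i,s}$ with $\alpha_i\le s<i$. Whenever both vertices are defined,
\[
b_{i',s}<b_{i,s}\qquad\text{for } i<i',
\]
because $f^{i-s}$ maps them to $b_{i',i}<v_i$.

Consider a leaf $b=b_{i,\alpha}$, where $\lambda_i>0$ and $\alpha=\alpha_i$. Then $e(b)=\lambda_i$ and $gb\in G_{\alpha-1}\cup\{v_{\alpha-1}\}$. By the order just found, $gb=b_{p,\alpha-1}$, where $p$ is the largest index with $\alpha-1\le p<i$ and $\alpha_p<\alpha$. The core vertices among the $f^jgb$ with $j<\lambda_i$ are $v_p,\dots,v_{i-2}$. Now $v_s$ is first if and only if $\lambda_{s+1}=0$. So \eqref{eq:dom} holds for $b$ if and only if
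\begin{equation}\label{eq:gap}
\lambda_q=0\qquad\text{for all }p<q<i.
\end{equation}
Let $q<i$ be maximal with $\lambda_q>0$. If $q<\alpha$, then \eqref{eq:gap} holds and $\alpha_q<\alpha$. If $q\ge\alpha$ and $\alpha_q<\alpha$, then $p\ge q$ and \eqref{eq:gap} holds. Conversely, if $q\ge\alpha$ and \eqref{eq:gap} holds, then $p\ge q\ge\alpha>\alpha_p$. So $\lambda_p>0$, whence $p=q$ and $\alpha_q<\alpha$.

Thus \eqref{eq:dom} says that, on each orbit, $i-\lambda_i$ is strictly increasing on $\{i:\lambda_i>0\}$. Since $f$ shifts the core by $\ell$ places, this is the stated inequality.
\end{proof}

\begin{remark}
If all nonzero $\lambda_v$ are equal, the inequality is automatic. These are the minimal Auslander--Gorenstein algebras studied in \cite{STZ,Sh25}.
\end{remark}

\subsection{Higher Auslander algebras among Nakayama algebras}
Let $\cH_d$ be the set of isomorphism classes of cycles with $\gldim\Lambda=d\le\domdim\Lambda$, where $d\ge1$ and simple blocks are allowed. Equivalently, $\Lambda$ is dominant Auslander regular, $p_d>0$, and $p_k=0$ for $k\ne0,d$. Write $d=2h+1$ or $d=2h+2$.

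\begin{proposition}\label{prop:HA}
The set $\cH_d$ is in bijection with the nonzero sequences $(m_t)_{t\in\ZZ/r}$, $r\ge1$, up to rotation, where $m_t\in\NN$ for odd $d$ and $m_t\in\{0,1\}$ for even $d$. The Kupisch series is the concatenation, over $t=1,\dots,r$, of the strings
\begin{align}
&\bigl(k_t+m_t,\,k_t+m_t-1,\dots,k_t+1,\,(k_t)^{k_t}\bigr), &k_t&=1+\sum_{i=1}^{h}m_{t+i}, &&d\text{ odd},\label{eq:odd}\\
&\bigl(k_t,\,(k_t+m_{t+h+1})^{k_t-1}\bigr), &k_t&=1+\sum_{i=0}^{h}m_{t+i}, &&d\text{ even}.\label{eq:even}
\end{align}
Here an exponent denotes repetition.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:B}, $\cH_1$ consists of the $\Theta[\emptyset,m]$ with $\Theta$ semisimple and $m\ne0$, and $\cH_2$ consists of the $\Theta[J,0]$ with $\Theta$ semisimple and $J\ne\emptyset$. Also, $\Theta\mapsto\Theta[\emptyset,0]$ is a bijection $\cH_d\to\cH_{d+2}$. This gives the parametrization, and it remains to identify the cycles.

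Let $(\beta_j)_{j\in\ZZ}$ be a non-decreasing sequence in which each $t\in\ZZ$ occurs $m_t$ times. Define a cycle $\Lambda_h$ with vertices $s_t$ for $t\in\ZZ$ and $(t,j)$ for $\beta_j-h\le t\le\beta_j$. The vertices $(t,j)$ lie between $s_t$ and $s_{t+1}$, in increasing order of $j$ for odd $d$ and in decreasing order for even $d$. The period takes $s_t$ to $s_{t+r}$. Put $fs_t=s_{t+1}$ and
\[
f(t,j)=\begin{cases}(t+1,j)&\text{if }t<\beta_j,\\ s_{t+1}&\text{if }t=\beta_j\text{ and $d$ is odd},\\ s_{t+2}&\text{if }t=\beta_j\text{ and $d$ is even}.\end{cases}
\]
This map is non-decreasing. The cycle $\Lambda_0$ is the member of $\cH_1$ or $\cH_2$ described above. The leaves of $\Lambda_h$ are the vertices $(\beta_j-h,j)$. So for $h\ge1$, $\Lambda_h$ is an extension of $\Lambda_{h-1}$ with the same defect, and Theorem \ref{thm:A} gives $\Lambda_h=\Lambda_{h-1}[\emptyset,0]$.

Finally we count the steps from each vertex to its image. For odd $d$, the vertex $s_t$ and the $m_t$ vertices after it map to $s_{t+1}$, at distances $k_t+m_t,\dots,k_t$. Each of the other $k_t-1$ vertices $(t,j)$ moves by $k_t$. For even $d$, the vertex $s_t$ moves by $k_t$, and each of the $k_t-1$ vertices $(t,j)$ moves by $k_t+m_{t+h+1}$.
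\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
Put $e_j=\beta_{j+1}-\beta_j+h+1$, with $j$ running through one period. Then $\sum e_j=r+(h+1)\sum m_t$ is the rank. The differences $\beta_{j+1}-\beta_j$ are arbitrary positive integers for even $d$. For odd $d$ they are arbitrary elements of $\NN$, not all zero. So the members of $\cH_d$ of rank $n$ correspond to the compositions $(e_j)$ of $n$ with all $e_j>d/2$, up to rotation, where for odd $d$ not all parts equal $h+1$.

The number of cuts is the number of entries $1$ in the Kupisch series, which is the number of $t$ with $k_t=1$. For odd $d$ this means that $\beta_j\le t<\beta_{j+1}-h$ for some $j$. For even $d$ it means that $\beta_j<t<\beta_{j+1}-h$ for some $j$. In both cases the number of cuts is
\[
\sum_j\max(0,e_j-d).
\]
So the algebra is cyclic if and only if all parts are at most $d$. It is connected linear if and only if one part equals $d+1$ and the others are at most $d$. Removing that part leaves a composition of $n-d-1$.
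\end{proof}

\begin{example}
For $d=4$ and $n=8$ the only linear algebra comes from $(e_j)=(5,3)$, and its Kupisch series is $(2,3,3,3,3,2,2,1)$. The only cyclic one comes from $(4,4)$, and its Kupisch series is $(3,4,4,3,4,4)$ only when the parts are $(3,3)$ instead, which is the case $n=6$; for $(4,4)$ it is $(2,3,2,2,2,3,2,2)$. Theorem \ref{thm:E}(2) also explains why $d=n-1$ never occurs for cyclic algebras, a fact proved in \cite{Sen20}: the only candidate is the omitted composition $(n/2,n/2)$.
\end{example}

\section{The growth of the number of Auslander regular algebras}\label{sec:growth}

We prove Theorem \ref{thm:C}(3) by applying Sturm's method of counting sign changes to the recurrence of the continued fraction,
\begin{equation}\label{eq:rec}
e_{h+1}=(1+u_h-t_h)e_h-u_he_{h-1}\qquad(h\ge0).
\end{equation}
For $x>0$, a nonzero real solution has no two consecutive zeros. If $e_h=0$ with $h\ge0$, then $e_{h-1}e_{h+1}<0$.

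\subsection{The critical parameter}
Let $\cR=\{(u,t):u,t\ge0,\ \sqrt u+\sqrt t<1\}$. A connected linear Nakayama algebra is determined by the tops and the socles of its indecomposable projective-injectives. So the coefficient of $u^pt^{n-p}$ in $A(u,t)$ is at most $\binom np^2$, and $A(u,t)$ converges on $\cR$. The set $\cR$ is stable under $(u,t)\mapsto(u(1+t),ut)$, since
\[
\sqrt u\,\bigl(\sqrt{1+t}+\sqrt t\bigr)<(1-\sqrt t)(1+t+\sqrt t)\le1.
\]

\begin{lemma}\label{lem:xi}
There is $\xi\in(0,1)$ with $U(\xi)=1$. If $0<x<\xi$, then $(u_h(x),t_h(x))\in\cR$ for all large $h$.
\end{lemma}

\begin{proof}
Let $E$ be the set of $x>0$ with $u_h(x)\le1$ for all $h$. It contains every $x$ for which some $(u_h,t_h)$ lies in $\cR$, so it contains $(0,1/4)$. It does not contain $1$. The $u_h$ are continuous and increasing in $x$, so $E=(0,\xi]$ with $\xi<1$. For $x<\xi$ we have $U(x)<U(\xi)\le1$.

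If $U(x)<1$, then $t_{h+1}=u_{h+1}-u_h\to0$, and $(u_h,t_h)\in\cR$ for large $h$. For fixed $h$ this is an open condition on $x$, so $x$ is an interior point of $E$. Hence $U(\xi)=1$.
\end{proof}

\begin{lemma}\label{lem:osc}
At $x=\xi$, every nonzero real solution of \eqref{eq:rec} changes sign infinitely often.
\end{lemma}

\begin{proof}
Put $v_h=1-u_h>0$. Both $v_h$ and $t_h$ decrease to zero, and
\[
t_h-t_{h+1}=v_ht_h\ge v_ht_{h+1}=v_h(v_h-v_{h+1})\ge\tfrac12(v_h^2-v_{h+1}^2).
\]
Summing gives $t_h\ge v_h^2/2$.

Suppose that a nonzero solution has finitely many sign changes. Then $r_h=e_h/e_{h-1}$ is defined and positive for large $h$. For large $h$ we get
\[
r_h-r_{h+1}=r_h+\frac{u_h}{r_h}-1-u_h+t_h\ge t_h-(1-\sqrt{u_h})^2\ge v_h^2\Bigl(\frac12-\frac1{(1+\sqrt{u_h})^2}\Bigr)>0.
\]
So $r_h$ eventually decreases to a limit $r$. The equality in the display forces $r>0$ and $r+1/r=2$, that is, $r=1$. Hence $z_h=r_h-1$ is positive for large $h$. But $z_{h+1}=u_hz_h/r_h-t_h\le u_hz_h-t_h$. Division by $t_{h+1}=u_ht_h$ gives
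\[
\frac{z_{h+1}}{t_{h+1}}\le\frac{z_h}{t_h}-1
\]
for all large $h$, which contradicts positivity.
\end{proof}

\subsection{Poles and asymptotics}

\begin{proposition}\label{prop:poles}
The series $\rho_0$ and $\rho_1$ extend to meromorphic functions on $|x|<\xi$. Each has infinitely many poles in $(0,\xi)$.
\end{proposition}

\begin{proof}
Let $0<x_1<\xi$, and choose $H\ge2$ with $(u_H(x_1),t_H(x_1))\in\cR$. By \eqref{eq:rho}, all $\rho_h$ with $h\ge H$ converge on a common disc of radius greater than $x_1$, and they are positive on $(0,x_1]$. Put $e_{H-1}=1$ and $e_h=\rho_H\cdots\rho_h$ for $h\ge H$. These satisfy \eqref{eq:rec} for $h\ge H$. Define $e_{H-2},\dots,e_{-1}$ by \eqref{eq:rec}. All $e_h$ are meromorphic on the disc and analytic along $(0,x_1]$. Downward induction gives $\rho_h=e_h/e_{h-1}$ for all $h\ge0$. As $x_1$ is arbitrary, this proves the first claim.

Fix $N$. Having at least $N$ sign changes is an open condition on $x$ and on the initial values $(e_{-1},e_0)$. By Lemma \ref{lem:osc} and compactness of the unit circle, we may choose $x_1$ so close to $\xi$ that every nonzero solution at $x_1$ has at least $N$ sign changes.

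Let $j\in\{-1,0\}$. The sequence $(e_j,\dots,e_{H-1})$ has no sign change for small $x>0$, and it has at least $N-1$ at $x_1$. An interior term can vanish only between neighbours of opposite signs. So the number of sign changes varies only at zeros of $e_j$, and by at most one at each of them. Hence $e_j$ has at least $N-1$ zeros in $(0,x_1]$. Since $e_{j+1}$ does not vanish there, they are poles of $\rho_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(3)]
A linear recurrence with polynomial coefficients for $(a_n)$ would give a linear differential equation with polynomial coefficients for $\rho_0$. A solution of such an equation has only finitely many singular points, contrary to Proposition \ref{prop:poles}.

By the same proposition, $\rho_1$ has radius of convergence $R<\xi$. Its coefficients are non-negative, so by Pringsheim's theorem $R$ is a singular point, and hence a pole. Therefore $\rho_1(x_0)=1$ for a unique $x_0\in(0,R)$. The coefficient of $x$ in $\rho_1$ is positive. So $x_0$ is the only zero of $1-\rho_1$ in $|x|\le x_0$, and it is simple. From $\rho_0=x/(1-\rho_1)$ we obtain
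\[
a_n\sim\frac{x_0^{-n}}{\rho_1'(x_0)}.\qedhere
\]
\end{proof}

\subsection{A further question}
A numerical evaluation, for which we claim no error bound, gives $\gamma=1/x_0\approx2.59$. We do not know whether $\gamma$ is transcendental.

\begin{thebibliography}{99}

\bibitem{CIM} A. Chan, O. Iyama, R. Marczinzik. Dominant Auslander-Gorenstein algebras and mixed cluster tilting. arXiv:2210.06180.

\bibitem{FGR} R. Fossum, P. Griffith, I. Reiten. \emph{Trivial extensions of abelian categories}. Lecture Notes in Mathematics 456, Springer, 1975.

\bibitem{Gu} W. Gustafson. Global dimension in serial rings. \emph{J. Algebra} 97 (1985), 14--16.

\bibitem{Iy} O. Iyama. Auslander correspondence. \emph{Adv. Math.} 210 (2007), 51--82.

\bibitem{Kl} V. Kl\'asz. The Auslander-Gorenstein condition for monomial algebras. arXiv:2508.06957.

\bibitem{KKM} V. Kl\'asz, M. Kleinau, R. Marczinzik. Classification of Auslander-Gorenstein monomial algebras: The acyclic case. arXiv:2604.02146.

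\bibitem{KM} V. Kl\'asz, R. Marczinzik. A survey on Auslander-Gorenstein algebras. arXiv:2508.19079.

\bibitem{Ri13} C. M. Ringel. The Gorenstein projective modules for the Nakayama algebras. I. \emph{J. Algebra} 385 (2013), 241--261.

\bibitem{Ri22} C. M. Ringel. Linear Nakayama algebras which are higher Auslander algebras. \emph{Comm. Algebra} 50 (2022), 4842--4881.

\bibitem{RS} M. Rubey, C. Stump. Double deficiencies of Dyck paths via the Billey-Jockusch-Stanley bijection. arXiv:1708.05092.

\bibitem{Sen19} E. Sen. Syzygy filtrations of cyclic Nakayama algebras. arXiv:1903.04645.

\bibitem{Sen20} E. Sen. Nakayama algebras which are higher Auslander algebras. arXiv:2009.03383.

\bibitem{STZ} E. Sen, G. Todorov, S. Zhu. Defect invariant Nakayama algebras. arXiv:2406.00254.

\bibitem{Sh25} D. Shen. The resolution quiver of Nakayama algebras which are minimal Auslander-Gorenstein. arXiv:2511.14180.

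\bibitem{Sh26} D. Shen. A Serre-type criterion for $n$-Gorenstein rings and its application to Nakayama algebras. arXiv:2607.17497.

\end{thebibliography}

\end{document}
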